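# A short proof of the invariant-region property of DG methods for multi-dimensional conservation law systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Liu proved that the cell averages of a discontinuous Galerkin (DG) scheme of any order remain in a convex invariant region, provided the numerical flux preserves that region in one dimension. A short proof of this theorem is given, consisting of one midpoint identity and one convex combination. It holds for any convex region, any polytope and any invariant-region-preserving (IRP) flux, under a weaker CFL condition. The Godunov, Lax–Friedrichs, HLL and HLLC fluxes are shown to be IRP by a common argument. The results are then specialized to rectangular and triangular meshes.

## 1. Introduction

Consider a hyperbolic system of conservation laws
$$
\partial_t w+\nabla\cdot F(w)=0,\qquad x\in\mathbb R^d,\quad t>0,\tag{1.1}
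$$
where $w\in\mathbb R^l$ and $F=(F_1,\dots,F_d)$. A convex set $\Sigma\subset\mathbb R^l$ is an invariant region if solutions that start in $\Sigma$ stay there. In gas dynamics, $\Sigma$ encodes positive density, positive pressure and a lower bound on the specific entropy.

High order schemes that preserve $\Sigma$ are commonly built in two steps, following Perthame and Shu [9] and Zhang and Shu [15]. A limiter moves finitely many point values into $\Sigma$, and a theorem guarantees that the next cell averages lie in $\Sigma$. For general systems, this theorem is the main result of Jiang and Liu [8, Theorem 3.4]. It assumes that the flux is IRP for the one-dimensional system normal to each face of the cell $K$, and that
$$
\sigma\frac{\Delta t}{|K|}\le c_0\min_\beta\frac{d_\beta}{|\partial K|\,\omega_\beta}.\tag{1.2}
$$
Here $\sigma$ is the maximum wave speed, $c_0$ is the one-dimensional CFL number of the flux, and $\omega_\beta$, $d_\beta$ are quadrature weights recalled in Section 3.2.

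The proof in [8] extends those in [9, 16]. It singles out one face, couples every other face to it by a three-point scheme, and splits the remainder into further three-point schemes with another mesh ratio. Carlier and Renac [2] also treat general IRP fluxes, and allow curved cells. They first construct an auxiliary "pseudo-equilibrium" state as the limit of an iteration.

Other arguments use the form of a particular flux. For the Lax–Friedrichs flux one may rely on the splitting property $w\pm F(w)\cdot\nu/\sigma\in\Sigma$, as in [14], but this fails already for linear advection with $\Sigma=[0,1]$. Ding, Cui, Abgrall and Wu [3] assume a weak form of that property, expressed through the supporting half-spaces of Wu and Shu [12], and obtain a CFL condition face by face. See [4] for triangles and [13] for a survey.

The present paper has three aims:

(i) to prove the theorem of [8] for an arbitrary IRP flux, with no distinguished face, limiting process or half-space representation;

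(ii) to verify the IRP property for the four fluxes of [8] simultaneously;

(iii) to find the best CFL condition that the hypotheses allow.

For (i), the update is written as $\bar w^{n+1}=\bar w^n+r(y-\bar u)$, where $\bar u$ is the mean of the inner traces and the single vector $y$ contains all the fluxes. We observe that *the midpoint of $y$ and an arbitrary state $a$ is an average of three-point updates*. Letting $a$ run over the traces proves the theorem. The cancellation of fluxes behind this identity goes back to [9], and the same two kinds of three-point update occur in [8], with $a$ tied to the last face. The simplification comes from leaving $a$ free and summing over the whole boundary at once. The iteration in [2] contains a similar midpoint relation for the Rusanov flux, and averages over pairs of faces appear in [11] for magnetohydrodynamics.

For (ii), each flux is read off from a chord of one curve. This replaces the separate arguments of [8], including its twelve cases for HLLC. Aim (iii) is reached by applying the midpoint identity repeatedly.

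Section 2 collects two facts about convex sets and recalls the limiter. Section 3 treats the fluxes and then the main theorem, whose proof needs only Definition 3.1 from the one-dimensional part. Section 4 gives the resulting time steps on standard meshes, and Section 5 concludes.

## 2. The invariant region and the limiter

Throughout, $\Sigma\subset\mathbb R^l$ is convex, not necessarily closed, and $\Sigma_0$ is its interior. We use two standard facts.

**(C1)** A convex combination of points of $\Sigma$ lies in $\Sigma_0$ if some point of $\Sigma_0$ has positive weight.

**(C2)** The mean of a bounded $\Sigma$-valued function with respect to a probability measure lies in $\Sigma$.

For (C1), vary that point in a small ball. If (C2) failed, $\Sigma$ would lie on one side of a hyperplane through the mean. The function would then take its values in this hyperplane almost everywhere, and induction on $l$ gives a contradiction.

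The interior matters because of the limiter in [8]. Let $\Sigma=\{U\le0\}$ and $\Sigma_0=\{U<0\}$ with $U$ convex. Let $w_h$ be a polynomial with average $\bar w_h\in\Sigma_0$. Put $\delta=-U(\bar w_h)>0$, and let $M$ be the largest value of $\max\{U(w_h),0\}$ on the test points. The limited polynomial
$$
\tilde w_h=\frac{\delta w_h+M\bar w_h}{\delta+M}
$$
has the same average, and by convexity $U(\tilde w_h)\le0$ on the test points. To limit again at the next step, one needs the new average to lie in $\Sigma_0$.

## 3. IRP DG schemes

### 3.1. One dimensional case

Fix a unit vector $\nu$, put $f=F\cdot\nu$, and consider the projected system
$$
\partial_t w+\partial_x f(w)=0.\tag{3.1}
$$
Let $\hat f$ be a consistent numerical flux, so that $\hat f(a,a)=f(a)$. Given $\sigma,c_0>0$, the three-point update is
$$
H(a,b,c)=b-\lambda\bigl(\hat f(b,c)-\hat f(a,b)\bigr),\qquad \lambda=c_0/\sigma.\tag{3.2}
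$$

**Definition 3.1.** The flux is *IRP on a set* $A\subset\Sigma$ if $H(a,b,c)\in\Sigma$ for all $a,b,c\in A$. It is *strictly IRP on $A$* if these values lie in $\Sigma_0$.

An IRP flux in the sense of [8, Definition 3.1] is strictly IRP on all of $\Sigma$.

Suppose that (3.1) admits $\Sigma$ as an invariant region. As in [8], we use this in the following form. For $a,b\in\Sigma$, the Riemann problem has a self-similar weak solution $R=R_{ab}(\xi)$, $\xi=x/t$, with values in $\Sigma$ and with $R$ and $f(R)$ bounded. It equals $a$ for $\xi<\sigma_l$ and $b$ for $\xi>\sigma_r$. We say that $\sigma$ *bounds its wave speeds* if $-\sigma\le\sigma_l\le\sigma_r\le\sigma$.

The weak form of (3.1) says that $f(R)-\xi R$ agrees almost everywhere with a Lipschitz function $\Psi=\Psi_{ab}$ satisfying $\Psi'=-R$. If $\sigma$ bounds the wave speeds, then
$$
\Psi_{ab}(\xi)=f(a)+\sigma a-\int_{-\sigma}^{\xi}R_{ab}
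=f(b)-\sigma b+\int_{\xi}^{\sigma}R_{ab}.\tag{3.3}
$$
In particular, by (C2),
$$
\frac{a+b}{2}-\frac{f(b)-f(a)}{2\sigma}=\frac1{2\sigma}\int_{-\sigma}^{\sigma}R_{ab}\in\Sigma.\tag{3.4}
$$

Each flux considered in [8] is the value at $\xi=0$ of a chord of $\Psi$, possibly a degenerate one.

1. The Godunov flux $f(R(0))$ is $\Psi(0)$.
2. The Lax–Friedrichs flux $\frac12\bigl(f(a)+f(b)-\sigma(b-a)\bigr)$ comes from the chord over $[-\sigma,\sigma]$.
3. The HLL flux $\bigl(\sigma_rf(a)-\sigma_lf(b)+\sigma_l\sigma_r(b-a)\bigr)/(\sigma_r-\sigma_l)$ comes from the chord over $[\sigma_l,\sigma_r]$.
4. The HLLC flux is $f(a)+\sigma_l(w_{*l}-a)$ if $0\in[\sigma_l,\sigma_*]$, and $f(b)+\sigma_r(w_{*r}-b)$ if $0\in[\sigma_*,\sigma_r]$. Here $\sigma_*$ is the middle wave speed, and $w_{*l},w_{*r}$ are defined in [8] as the means of $R$ over these two intervals. Since $\Psi'=-R$, the two formulas come from the chords over the two intervals.

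If $0\notin[\sigma_l,\sigma_r]$, the last two fluxes are defined by upwinding and equal $\Psi(0)$. Thus in every case
$$
\hat f(a,b)=\langle\Psi_{ab}(\xi)\rangle,\qquad\langle\xi\rangle=0,\tag{3.5}
$$
where $\langle\cdot\rangle$ is a weighted mean over at most two points of $[-\sigma,\sigma]$.

**Lemma 3.1.** *Let $\sigma$ bound the wave speeds of the Riemann problems with data in $A\subset\Sigma$.*

*(i) All four fluxes are IRP on $A$ with $c_0=\frac12$, and the Lax–Friedrichs flux is IRP on $A$ with $c_0=1$.*

*(ii) Suppose $\sigma$ also bounds the wave speeds between any two states occurring in those Riemann solutions, as the global maximum wave speed does. Then all four fluxes are IRP on $A$ with $c_0=1$.*

*Proof.* (i) By (3.3),
$$
b-\frac{\Psi_{bc}(\xi)-\Psi_{ab}(\eta)}{2\sigma}
=\frac1{2\sigma}\left(\int_{-\sigma}^{\xi}R_{bc}+\int_{\eta}^{\sigma}R_{ab}\right).
$$
Average over $\xi$ and $\eta$ as in (3.5). The left side becomes $H(a,b,c)$ with $c_0=\frac12$. The right side then has total weight one, so it lies in $\Sigma$ by (C2). For the Lax–Friedrichs flux with $c_0=1$, the update $H(a,b,c)$ is the state (3.4) for the pair $(a,c)$.

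(ii) With $R=R_{bc}$, the derivative of $\Psi_{bc}(\xi)/(\sigma-\xi)$ is $(f(R)-\sigma R)/(\sigma-\xi)^2$. Hence, for $-\sigma\le\xi<\sigma$,
$$
\Psi_{bc}(\xi)=\frac{\sigma-\xi}{2\sigma}\bigl(f(b)+\sigma b\bigr)
+\int_{-\sigma}^{\xi}\bigl(f(R(s))-\sigma R(s)\bigr)\frac{\sigma-\xi}{(\sigma-s)^2}\,ds.
$$
The kernel is positive and has mass $(\sigma+\xi)/(2\sigma)$. For $\xi=\sigma$ the formula holds with the integral replaced by $f(c)-\sigma c$, a point mass of weight one. Averaging over $\xi$ gives the first of the two identities
$$
\begin{aligned}
\hat f(b,c)&=\tfrac12\bigl(f(b)+\sigma b\bigr)+\tfrac12\operatorname*{mean}_{c'}\bigl(f(c')-\sigma c'\bigr),\\
\hat f(a,b)&=\tfrac12\bigl(f(b)-\sigma b\bigr)+\tfrac12\operatorname*{mean}_{a'}\bigl(f(a')+\sigma a'\bigr).
\end{aligned}
$$
The second follows in the same way by differentiating $\Psi_{ab}(\eta)/(\sigma+\eta)$ and integrating up to $\sigma$. The means are taken with respect to probability measures on the values $c'$ of $R_{bc}$ and $a'$ of $R_{ab}$. With $c_0=1$, subtraction gives
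$$
H(a,b,c)=\operatorname*{mean}_{a',\,c'}\left(\frac{a'+c'}2-\frac{f(c')-f(a')}{2\sigma}\right),
$$
which lies in $\Sigma$ by (3.4) and (C2). ∎

*Remark 3.1.* Part (i) is the classical averaging argument of Harten, Lax and van Leer [7] and Bouchut [1]. Part (ii) exhibits each flux as an average of Lax–Friedrichs fluxes, so no solution with interacting waves is needed. For scalar equations, Tadmor [10] gave a related comparison of schemes by convex combinations. The constants in [8] are $c_0=1$ for Godunov and Lax–Friedrichs, and $c_0=\frac12$ for HLL and HLLC.

### 3.2. Multi-dimensional case

Let $K$ be a bounded polytope with faces $e^i$ and outer unit normals $\nu^i$. Each face carries a quadrature rule with positive weights $\omega_\beta$ of sum one. Label the face nodes by $j=(i,\beta)$, and put
$$
\nu_j=\nu^i,\qquad p_j=\frac{|e^i|\,\omega_\beta}{|\partial K|}.
$$
By the divergence theorem,
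$$
\sum_jp_j=1,\qquad\sum_jp_j\nu_j=0.\tag{3.6}
$$

Let $u_j$ and $v_j$ be the inner and outer traces of the numerical solution at node $j$. With forward Euler time stepping and a consistent flux $\hat F$, the cell average of a DG or finite volume scheme satisfies
$$
\bar w^{n+1}=\bar w^n-\frac{\Delta t\,|\partial K|}{|K|}\sum_jp_j\hat F(u_j,v_j,\nu_j).\tag{3.7}
$$
As in [8], we assume a decomposition
$$
\bar w^n=\sum_\alpha\mu_\alpha w^\alpha+\sum_jd_ju_j,\qquad
\mu_\alpha>0,\quad d_j>0,\quad\sum_\alpha\mu_\alpha+\sum_jd_j=1,\tag{3.8}
$$
where the $w^\alpha$ are values at interior nodes. In [8], $d_j=d_\beta$ does not depend on the face. Requiring the solution to lie in $\Sigma$ at the test points of every cell means that all $w^\alpha$, $u_j$ and $v_j$ lie in $\Sigma$.

Let $H_j$ be the update (3.2) for the flux $\hat F(\cdot,\cdot,\nu_j)$, and set
$$
\bar u=\sum_jp_ju_j,\qquad
y=\bar u-\lambda\sum_jp_j\hat F(u_j,v_j,\nu_j),\qquad
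r=\frac{\Delta t\,|\partial K|}{\lambda|K|}>0.
$$
Then (3.7) reads
$$
\bar w^{n+1}=\bar w^n+r(y-\bar u).\tag{3.9}
$$

**Lemma 3.2 (Midpoint identity).** *For every $a\in\Sigma$,*
$$
\frac{a+y}{2}=\sum_jp_j\,\frac{H_j(a,a,u_j)+H_j(a,u_j,v_j)}{2}.
$$

*Proof.* The flux $\hat F(a,u_j,\nu_j)$ cancels between the two updates, leaving
$$
H_j(a,a,u_j)+H_j(a,u_j,v_j)=a+u_j-\lambda\hat F(u_j,v_j,\nu_j)+\lambda F(a)\cdot\nu_j.
$$
Multiply by $p_j/2$, sum over $j$, and use (3.6). ∎

**Theorem 3.3.** *Assume (3.8), with all $w^\alpha,u_j,v_j\in\Sigma$. Assume that each $\hat F(\cdot,\cdot,\nu^i)$ is IRP on the set of all traces $u_j,v_j$. If*
$$
\sigma\frac{\Delta t}{|K|}\le c_0\min_{j=(i,\beta)}\frac{d_j}{2|e^i|\,\omega_\beta},\tag{3.10}
$$
*then $\bar w^{n+1}\in\Sigma$. Moreover, $\bar w^{n+1}\in\Sigma_0$ in each of the following cases:*

*(a) the fluxes are strictly IRP on the set of traces;*

*(b) $\bar w^n\in\Sigma_0$ and the inequality (3.10) is strict.*

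*When $d_j=d_\beta$, condition (1.2) implies (3.10), with strict inequality if $d\ge2$.*

*Proof.* Take $a=u_k$ in Lemma 3.2 and average over $k$ with weights $p_k$. This shows that $z=(\bar u+y)/2$ is a convex combination of three-point updates of traces, so $z\in\Sigma$. Since $y-\bar u=2(z-\bar u)$, equations (3.8) and (3.9) give
$$
\bar w^{n+1}=\sum_\alpha\mu_\alpha w^\alpha+\sum_j(d_j-2rp_j)\,u_j+2rz.
$$
The weights sum to one, and (3.10) says exactly that $2rp_j\le d_j$ for all $j$. Hence $\bar w^{n+1}\in\Sigma$.

In case (a), $z\in\Sigma_0$ and (C1) applies. In case (b), note that $\bar w^{n+1}$ is affine in $\Delta t$. It therefore equals $(1-\kappa)\bar w^n+\kappa w^*$ with $0<\kappa<1$, where $w^*\in\Sigma$ is the update for the largest step allowed by (3.10). Again (C1) applies.

Finally, the scalar product of $\sum_m|e^m|\nu^m=0$ with $\nu^i$ gives $|e^i|\le|\partial K|-|e^i|$. Equality would force all other normals to equal $-\nu^i$, which is impossible for a bounded polytope when $d\ge2$. ∎

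*Remark 3.2.* Case (a) under (1.2) contains [8, Theorem 3.4] as stated there. However, $H(a,a,a)=a$, so no flux is strictly IRP on a region that contains a boundary point. A constant boundary state is stationary, and thus some proviso is needed to conclude that $\bar w^{n+1}\in\Sigma_0$.

Case (b) supplies one that the limiter already requires, and it applies to all the fluxes of Lemma 3.1. It shows by induction that averages which start in $\Sigma_0$ stay there, with no strict convexity of $U$. If $U$ is strictly convex, then $\bar w^n\in\Sigma_0$ holds automatically unless all the values in (3.8) coincide.

So far the IRP property has been used only on the traces. If it holds on all of $\Sigma$, as [8] assumes, the time step can be doubled.

**Theorem 3.4.** *In the setting of Theorem 3.3, let the fluxes be IRP on $\Sigma$, and replace (3.10) by*
$$
\sigma\frac{\Delta t}{|K|}<c_0\min_{j=(i,\beta)}\frac{d_j}{|e^i|\,\omega_\beta}.\tag{3.11}
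$$
*Then $\bar w^{n+1}\in\Sigma$, and $\bar w^{n+1}\in\Sigma_0$ if $\bar w^n\in\Sigma_0$. If $\Sigma$ is closed, the first conclusion also holds with equality in (3.11).*

*Proof.* Condition (3.11) says that $rp_j<d_j$ for all $j$. Hence $r<1$, and $a=(\bar w^n-r\bar u)/(1-r)$ lies in $\Sigma$ by (3.8). By Lemma 3.2, moving halfway towards $y$ maps $\Sigma$ into itself. Thus $y+2^{-m}(a-y)\in\Sigma$ for every $m\ge0$, and by convexity the half-open segment $[a,y)$ lies in $\Sigma$. This segment contains $\bar w^{n+1}=(1-r)a+ry$.

The claim about $\Sigma_0$ follows as in case (b), using a slightly larger step that still satisfies (3.11). The last claim follows by continuity in $\Delta t$. ∎

*Remark 3.3.* For arbitrary nodal values, the bound in (3.11) cannot be increased. Let $j=(i,\beta)$ attain the minimum. Take $\Sigma=[0,1]$, $F(w)=\sigma w\,\nu^i$ and the upwind flux, for which $c_0=1$. Put $u_j=1$ and set all other values to zero. Then
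$$
\bar w^{n+1}=d_j-\sigma\Delta t\,|e^i|\,\omega_\beta/|K|,
$$
which is negative beyond the bound. Choosing the best weights $d_j$ for polynomials of a given degree is a separate question; see [4].

## 4. Application to rectangular and triangular meshes

For polynomials of degree $k$, choose $N\ge2$ with $2N-3\ge k$. Let $\hat\omega_1=1/(N(N-1))$ be the end weight of the $N$-point Gauss–Lobatto rule. The faces carry the $(k+1)$-point Gauss rule.

(i) On a $\Delta x\times\Delta y$ rectangle, combine the two Gauss–Lobatto/Gauss product rules of [15] with weights proportional to the lengths of the faces on which they have nodes. This gives (3.8) with $d_j=\hat\omega_1\omega_\beta|e^i|/(\Delta x+\Delta y)$, and (3.10) becomes
$$
\sigma\Delta t\left(\frac1{\Delta x}+\frac1{\Delta y}\right)\le\frac{c_0\hat\omega_1}{2}.
$$
This is twice the step derived from (1.2) in [8]. Theorem 3.4 raises the bound to $c_0\hat\omega_1$, the value given by the dimension-by-dimension argument of [15].

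(ii) On a triangle, the rule of [16] gives (3.8) with $d_j=\frac23\hat\omega_1\omega_\beta$, and (3.10) becomes
$$
\sigma\frac{\Delta t}{|K|}\le\frac{c_0\hat\omega_1}{3\max_i|e^i|}.
$$
On an equilateral triangle this is $3/2$ times the step allowed by (1.2). Under Theorem 3.4 the factor is $3$.

For the compressible Euler equations the wave speeds are unbounded on $\Sigma$, so Theorem 3.3 is the relevant result. With Lemma 3.1(i), it requires $\sigma$ to bound only the wave speeds of the finitely many Riemann problems between traces. Computable bounds for such speeds are given in [6].

## 5. Concluding remarks

The passage from one dimension to several uses only consistency of the flux, the relations (3.6) and convexity. The midpoint identity combines these and yields the theorem of Jiang and Liu with $|\partial K|$ replaced by $2|e^i|$. When the flux is IRP on the whole region, the threshold is given by $|e^i|$ and is optimal. The conclusions carry over to strong-stability-preserving time discretizations [5] with the limiter applied at each stage, because those methods are convex combinations of forward Euler steps.

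## References

[1] F. Bouchut. *Nonlinear Stability of Finite Volume Methods for Hyperbolic Conservation Laws and Well-Balanced Schemes for Sources.* Birkhäuser, 2004.

[2] V. Carlier and F. Renac. Invariant domain preserving high-order spectral discontinuous approximations of hyperbolic systems. arXiv:2203.05452, 2022.

[3] S. Ding, S. Cui, R. Abgrall and K. Wu. Invariant domain preservation for hybrid point-value and cell-average discretizations of hyperbolic equations on general meshes. arXiv:2609.10476, 2026.

[4] S. Ding, S. Cui and K. Wu. Robust DG schemes on unstructured triangular meshes: oscillation elimination and bound preservation via optimal convex decomposition. arXiv:2409.09620, 2024.

[5] S. Gottlieb, C.-W. Shu and E. Tadmor. Strong stability-preserving high-order time discretization methods. *SIAM Rev.*, 43:89–112, 2001.

[6] J.-L. Guermond and B. Popov. Fast estimation from above of the maximum wave speed in the Riemann problem for the Euler equations. *J. Comput. Phys.*, 321:908–926, 2016.

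[7] A. Harten, P. D. Lax and B. van Leer. On upstream differencing and Godunov-type schemes for hyperbolic conservation laws. *SIAM Rev.*, 25:35–61, 1983.

[8] Y. Jiang and H. Liu. Invariant-region-preserving DG methods for multi-dimensional hyperbolic conservation law systems, with an application to compressible Euler equations. arXiv:1804.08829, 2018.

[9] B. Perthame and C.-W. Shu. On positivity preserving finite volume schemes for Euler equations. *Numer. Math.*, 73:119–130, 1996.

[10] E. Tadmor. Numerical viscosity and the entropy condition for conservative difference schemes. *Math. Comp.*, 43:369–381, 1984.

[11] K. Wu and C.-W. Shu. Provably positive high-order schemes for ideal magnetohydrodynamics: analysis on general meshes. arXiv:1807.11467, 2018.

[12] K. Wu and C.-W. Shu. Geometric quasilinearization framework for analysis and design of bound-preserving schemes. arXiv:2111.04722, 2021.

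[13] K. Wu, X. Zhang and C.-W. Shu. High order numerical methods preserving invariant domain for hyperbolic and related systems. arXiv:2512.09116, 2025.

[14] X. Zhang. On positivity-preserving high order discontinuous Galerkin schemes for compressible Navier–Stokes equations. *J. Comput. Phys.*, 328:301–343, 2017.

[15] X. Zhang and C.-W. Shu. On positivity-preserving high order discontinuous Galerkin schemes for compressible Euler equations on rectangular meshes. *J. Comput. Phys.*, 229:8918–8934, 2010.

[16] X. Zhang, Y. Xia and C.-W. Shu. Maximum-principle-satisfying and positivity-preserving high order discontinuous Galerkin schemes for conservation laws on triangular meshes. *J. Sci. Comput.*, 50:29–62, 2012.
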